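# Eigenvalues and eigenvectors in the critical quaternionic spiked model of any rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Wang showed that the largest sample eigenvalue in the critical rank 1 quaternionic spiked model has the GOE Tracy–Widom law in the limit, and asked for the corresponding law in rank 2. We solve the critical quaternionic model in every rank, eigenvectors included. The law of each top eigenvalue is an explicit differential operator applied to two Wronskians of Painlevé II functions. The joint law of all top eigenvalues is the same operator applied to a Fredholm Pfaffian. A second operator turns the law of the eigenvalues into their joint law with the projections of the eigenvectors on the spike space. This last step works for real and complex variables too.

## 1 Introduction

### 1.1 Spiked models of the Wishart ensemble

Let $\mathbb F$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, and let $2\kappa$ be its real dimension. We write $\mathcal H_r$ for the $r\times r$ Hermitian matrices over $\mathbb F$. The determinant of such a matrix is the product of its eigenvalues, and $\operatorname{tr}$ is the real part of the trace. Scalars stand for multiples of the identity.

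Let $X$ be an $N\times M$ matrix whose columns are independent centered normal vectors with covariance $\Sigma$. Its density is proportional to $\exp(-\kappa\operatorname{tr}\Sigma^{-1}XX^*)$. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $XX^*$, and let $v_1,\dots,v_N$ be a uniformly chosen orthonormal basis of corresponding eigenvectors. Put
$$\mu=(\sqrt M+\sqrt N)^2,\quad s=\kappa^{-2/3}(\sqrt M+\sqrt N)\Big(\tfrac1{\sqrt M}+\tfrac1{\sqrt N}\Big)^{1/3},\quad \theta=\frac{\sqrt N}{\sqrt M+\sqrt N},\quad \ell=\kappa s\theta .$$
The *critical spiked model of rank $r$* with parameter $W\in\mathcal H_r$ is
$$\Sigma^{-1}=1-(\Theta\oplus0),\qquad \Theta=\theta-\frac{W}{\kappa s}.$$
For $W=0$ all $r$ spikes equal the threshold $1+\sqrt{N/M}$. We study
$$x_i=\frac{\lambda_i-\mu}{s},\qquad u_i=\sqrt\ell\,(v_{i1},\dots,v_{ir})^T\in\mathbb F^r .$$
Limits are taken as $M,N\to\infty$, with no restriction on $M/N$. In our normalization, the known limit theorem for the eigenvalues reads as follows.

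**Proposition 1.1** (Bloemendal–Virág [7, Theorem 1.1], [8, Theorem 1.3]). *If the parameter tends to $W$, then $(x_1,x_2,\dots)$ converges in finite-dimensional distributions. The limit law $\mathbb P_W$ depends only on the eigenvalues of $W$, and $x_i\to-\infty$ almost surely under it. If $\Sigma=1$, the limit is $(-\kappa^{2/3}\Lambda_{i-1})_{i\ge1}$, where $\Lambda_0<\Lambda_1<\cdots$ are the Dirichlet eigenvalues of $-d^2/dt^2+t+\sqrt{2/\kappa}\,b'(t)$ on $(0,\infty)$ and $b'$ is white noise.*

In [8], $\mathbb P_W$ is characterized by a random operator and by a boundary value problem. Explicit formulas are known for complex variables in every rank [1, 2], and for real variables in rank 1 [18]. For quaternions, Wang [21, Theorems 1.2 and 1.3] proved that
$$\mathbb P_0(x_1\le x)=F_{\rm GSE1}(x)=F_{\rm GOE}(x)\qquad(r=1),$$
and [7] extends the formula to every $W$ in rank 1. The thesis [21] also asks what the law $F_{\rm GSE2}$ for $r=2$, $W=0$ is.

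Critical eigenvectors were studied by Bao and Wang [4] for the deformed GUE. Bao, Wang and Zhu [5] treated the deformed GOE and GUE and the rank 1 Gaussian $\beta$-ensemble, using the Airy–Green function of [9]. These papers represent the limit as a functional of an infinite point process, and [4] leaves the integrability of its distribution for further study.

### 1.2 Painlevé II functions and two operators

For $-1\le\zeta\le1$, let $\tau_\zeta(x)=\det(1+\zeta B_x)$, where $B_x$ has kernel $\operatorname{Ai}(x+t+t')$ on $L^2(0,\infty)$. Let $q_\zeta$ solve $q''=xq+2q^3$ with $q_\zeta\sim\zeta\operatorname{Ai}$ at $+\infty$. By [13, 14],
$$\tau_\zeta(x)=\exp\Big(-\frac12\int_x^\infty(t-x)q_\zeta^2\,dt+\frac12\int_x^\infty q_\zeta\,dt\Big),\qquad \tau_{-1}=F_{\rm GOE}.$$
Thus $-2(\log\tau_\zeta)''=q_\zeta^2+q_\zeta'$. Let $\varphi_\zeta(x,w)$ be the solution of
$$\varphi''+w\varphi'=(q_\zeta^2+q_\zeta')\varphi,\qquad \varphi=1+\zeta e^{w^3/3-wx}+O(e^{-Lx})\ \text{ as }x\to\infty,\text{ for every }L. \tag{1.1}$$
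This is a Volterra equation with a superexponentially decaying potential. Its solution is therefore unique, entire in $w$, and analytic in $(x,\zeta)$. For $w=(w_1,\dots,w_r)$ put $\Delta(w)=\prod_{a<b}(w_b-w_a)$ and
$$\tau_\zeta(x;w)=\frac{\tau_\zeta(x)}{\Delta(w)}\det\big[(w_a+2\partial_x)^{b-1}\varphi_\zeta(x,w_a)\big]_{a,b=1}^r .$$

We also need a matrix kernel. Let $R(z)=e^{z^3/3}\prod_a\frac{w_a+z}{w_a-z}$. Let $\Gamma$ consist of a contour from $\infty e^{-i\pi/3}$ to $\infty e^{i\pi/3}$ in $\operatorname{Re}z>\max|w_a|$, together with small clockwise circles around the $w_a$. Define
$$Q(x,y)=\frac1{(2\pi i)^2}\int_\Gamma\int_\Gamma\frac{(z-z')R(z)R(z')}{4zz'(z+z')}e^{-zx-z'y}\,dz\,dz',\qquad K=\begin{pmatrix}\partial_x\partial_yQ&\partial_xQ\\ \partial_yQ&Q\end{pmatrix}.$$

The first operator acts on symmetric functions of $w$. Let $T_a=\partial_a+\sum_{b\ne a}\frac{1-\sigma_{ab}}{w_a-w_b}$ be the Dunkl operators, where $\sigma_{ab}$ exchanges $w_a$ and $w_b$. The operators $D_a=w_a^2-T_a$ commute, and we set
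$$\mathcal Dh=\frac1{\Delta(w)}\prod_{a<b}(D_b-D_a)\,\frac{h}{\prod_{a<b}(w_a+w_b)} .$$
On symmetric functions this is a differential operator with rational coefficients. It is the identity for $r=1$, and for $r=2$ it is $1-(w_2^2-w_1^2)^{-1}(\partial_2-\partial_1)$.

The second operator acts on functions on $\mathcal H_r$. Let $\det(-\partial-x)$ be the constant coefficient operator that multiplies $e^{-\operatorname{tr}ZW}$ by $\det(Z-x)$. Put
$$\mathcal I_xp(W)=\int_{\mathbb F^r}e^{x|v|^2}p(W+vv^*)\,dv,\qquad
\mathcal R_x=\begin{cases}\pi^{-\kappa r}\det(-\partial-x)^\kappa,&\mathbb F=\mathbb C,\mathbb H,\\ \pi^{-r}\det(-\partial-x)\,\mathcal I_x,&\mathbb F=\mathbb R.\end{cases}$$

### 1.3 Statement of results

Write $F^{(k)}(x;W)=\mathbb P_W(x_k\le x)$.

**Theorem 1.1.** *Let $\mathbb F=\mathbb H$ and $r\ge1$, and let $W\in\mathcal H_r$ have eigenvalues $w_1,\dots,w_r$.*

1. *For $x\in\mathbb R$ and $0\le\zeta\le1$,*
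$$\mathbb E_W\prod_i\big(1-\zeta^2\mathbf 1_{x_i>x}\big)=\tfrac12\,\mathcal D\big(\tau_\zeta(x;w)+\tau_{-\zeta}(x;w)\big). \tag{1.2}$$
*Hence $F^{(k)}$ is obtained by applying $\sum_{l<k}(-\partial_\xi)^l/l!$ to the right side at $\xi=\zeta^2=1$.*

2. *For every continuous $\eta:\mathbb R\to[0,1]$ with compact support,*
$$\mathbb E_W\prod_i(1-\eta(x_i))=\mathcal D\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{\mathbb R^m}\operatorname{Pf}\big[K(t_l,t_{l'})\big]_{l,l'=1}^m\prod_l\eta(t_l)\,dt_l . \tag{1.3}$$

3. *For each $k$, the pair $(x_k,u_k)$ converges in distribution. The limit has the following density on $\mathbb R\times\mathbb H^r$:*
$$\pi^{-2r}e^{\operatorname{tr}W^3/3+x|u|^2}\Big[\det(\partial+x)^2\big(e^{-\operatorname{tr}Y^3/3}\,\partial_xF^{(k)}(x;Y)\big)\Big]_{Y=W+uu^*}.$$

*Formulas (1.2) and (1.3) are stated for distinct nonzero $|w_a|$, and extend to all $w$ by continuity.*

Part 3 is a special case of the next theorem. Together with (1.3), that theorem determines explicitly the joint law of any number of quaternionic eigenvalues and eigenvectors.

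**Theorem 1.2.** *Let $\mathbb F=\mathbb R$, $\mathbb C$ or $\mathbb H$. The measure $\mathbb P_W$ depends real analytically on $W$. For every finite set $I$ of indices, $(x_i,u_i)_{i\in I}$ converges in distribution to*
$$\exp\Big(\tfrac13\operatorname{tr}W^3+\sum_{i\in I}x_i|u_i|^2\Big)\Big[\prod_{i\in I}\mathcal R_{x_i}\big(e^{-\operatorname{tr}Y^3/3}\,\mathbb P_Y(dx_I)\big)\Big]_{Y=W+\sum_{i\in I}u_iu_i^*}du_I . \tag{1.4}$$

The smallest cases are short enough to write out. Let $q=q_1$, $E=\exp(-\int_x^\infty q)$ and $P_\pm=q^2\pm q'+x/2$.

**Corollary 1.3.** *The limit law of $x_1$ in the quaternionic model with $r=2$ and $W=0$ is*
$$F_{\rm GSE2}=\frac{F_{\rm GOE}}3\Big[2E\big(1-qP_--P_+P_-^2\big)+E^2\big(1-4qP_-+2P_+P_-^2\big)\Big].$$

**Corollary 1.4.** *Let $r=1$ and $W=w$, and put $\gamma(t)=e^{xt-((w+t)^3-w^3)/3}\,\mathbb P_{w+t}(x_k\in dx)$. For $t>0$, the limiting probability of $\{x_k\in dx,\ |u_k|^2>t\}$ is*
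$$\frac{\sqrt t}{\pi}\int_t^\infty\frac{\gamma(t')\,dt'}{t'\sqrt{t'-t}}\quad(\mathbb R),\qquad \gamma(t)\quad(\mathbb C),\qquad \gamma(t)-t\gamma'(t)\quad(\mathbb H).$$

For real variables we obtain no new formula for $\mathbb P_W$ itself. There Theorem 1.2 expresses the eigenvector law through the eigenvalue law of [8].

### 1.4 Structure of the paper

Section 2 proves Theorem 1.2. It treats the spike as a Gram matrix, an idea that also underlies contour formulas for low rank group integrals such as that of [18].

Section 3 proves Theorem 1.1. We average over the non-complex part of $W$, solve the averaged model, and undo the average with the shift operator of Heckman and Opdam [15, 19]. The solvable model is the exponential form of a symmetrized last passage model of Baik and Rains [3]. For $\zeta=-1$, the Wronskian $\tau_\zeta(x;w)$ and its Hankel determinant form were found, in another problem, by Liechty, Nguyen and Remenik [17].

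Section 4 treats ranks 1 and 2. Three asymptotic estimates are deferred to Section 5.

## 2 Eigenvectors in the spiked model

Throughout this section $W$ is bounded below and $M,N$ are large, so that $\Theta<1$.

### 2.1 The joint distribution function

For $y\in\mathbb R^m$, let $\mathcal G_y$ be the image of the measure $e^{\sum y_i|u_i|^2}du$ on $\mathbb F^{r\times m}$ under $u\mapsto uu^*=\sum u_iu_i^*$. Clearly $\mathcal G_{(y,y')}=\mathcal G_y*\mathcal G_{y'}$. For $m\ge r$, the polar decomposition $u=Y^{1/2}O$ gives the density
$$\mathcal G_y(Y)=c_m\mathbf 1_{Y>0}(\det Y)^{n_m}\int e^{\operatorname{tr}YO\operatorname{diag}(y)O^*}dO,\qquad n_m=\kappa(m-r+1)-1, \tag{2.1}$$
where $O$ is uniform among $r\times m$ matrices with orthonormal rows. This density is $C^l$ on $\mathcal H_r$ for $l<n_m$.

For a single number $x$, the Laplace transform of $\mathcal G_x$ is the Gaussian integral $\pi^{\kappa r}\det(Z-x)^{-\kappa}$, for $Z>x$. Since $\mathcal I_xp(W)=\int p(W+Y)\,\mathcal G_x(dY)$, it follows that
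$$\mathcal R_x=\mathcal I_x^{-1} \tag{2.2}$$
on distributions whose support is bounded above. By a cutoff, (2.2) also holds for smooth functions whose derivatives decay faster than any exponential on each set $\{W\ge-L\}$.

Relative to the white model $\Sigma=1$, the spiked model has density
$$\det(1-\Theta)^{\kappa M}\exp\big(\kappa\operatorname{tr}\Theta O\operatorname{diag}(\lambda)O^*\big), \tag{2.3}$$
where $O$ consists of the first $r$ rows of $(v_1,\dots,v_N)$. In the white model, $O$ is uniform and independent of $\lambda$. So for $0<\Theta<1$ the law $P_\Theta$ of $\lambda$ satisfies
$$\omega(\Theta)P_\Theta(d\lambda)=c\,\mathcal G_{\kappa\lambda}(\Theta)P_{\rm white}(d\lambda),\qquad \omega(\Theta)=\frac{(\det\Theta)^{n_N}}{\det(1-\Theta)^{\kappa M}} . \tag{2.4}$$
Let $\ell'=\kappa s(1-\theta)$ and $U_N(W)=\operatorname{tr}\upsilon_N(W)$, where
$$\upsilon_N(w)=-n_N\log(1-w/\ell)+\kappa M\log(1+w/\ell')-\mu w/s .$$
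Then $e^{-U_N(W)}$ is a constant multiple of $\omega(\Theta)e^{-\kappa\mu\operatorname{tr}\Theta}$. We set it to zero unless $W<\ell$. By Lemma 5.1, $U_N(W)\to\frac13\operatorname{tr}W^3$.

Write $\mathbf x=(x_1,\dots,x_N)$ and $\tilde u_i=(1-W/\ell)^{1/2}u_i$.

**Lemma 2.1.** *There is a multiple $P_*$ of the white law of $\mathbf x$, independent of $W$, such that for fixed $I$ and large $N$ the law of $(\mathbf x,\tilde u_I)$ is*
$$e^{U_N(W)+\sum_Ix_i|u_i|^2}\;\mathcal G_{\mathbf x_{I^c}}\Big(\ell-W-\sum_Iu_iu_i^*\Big)P_*(d\mathbf x)\,du_I .$$

*Proof.* Put $Y=\ell-W=\kappa s\Theta$, so that $\tilde u=Y^{1/2}O$. By (2.3), the law of $(\mathbf x,O)$ is
$$e^{U_N(W)}c_N(\det Y)^{n_N}e^{\sum x_i|\tilde u_i|^2}dO\,P_*(d\mathbf x).$$
Fix a continuous compactly supported $g$, and consider the image of $g(u_I)e^{\sum x_i|u_i|^2}du$ under $u\mapsto uu^*$. We compute its density once by the polar decomposition and once as a convolution. This gives
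$$c_N(\det Y)^{n_N}\int g(\tilde u_I)e^{\sum x_i|\tilde u_i|^2}dO=\int g(u_I)e^{\sum_Ix_i|u_i|^2}\mathcal G_{\mathbf x_{I^c}}(Y-u_Iu_I^*)\,du_I$$
for almost every $Y>0$. Both sides are continuous in $Y$, so the equality holds for every $Y>0$. ∎

### 2.2 Dependence on the spikes

For a function $h$ of the eigenvalues, define
$$p_h^N(W)=\int h(\mathbf x)\,\mathcal G_{\mathbf x}(\ell-W)\,P_*(d\mathbf x)=e^{-U_N(W)}\,\mathbb E^N_Wh,\qquad p_h(W)=e^{-\operatorname{tr}W^3/3}\,\mathbb E_Wh,$$
where $\mathbb E_W^N$ refers to the finite model. Let $J=\{r+1,\dots,r+j\}$. Below, $\partial_H$ is the derivative in a direction $H\in\mathcal H_r$ with $\|H\|\le1$.

**Lemma 2.2.** *Suppose that $h^*=|h|\exp\big((r+1)\max_J|x_i|\big)$ is bounded. Then for $m<n_j$,*
$$|\partial_H^mp_h^N(W)|\le(rn_j)^m\,p^N_{h^*}(W-1).$$

*Proof.* Let $y=\mathbf x_J$, $n=n_j$ and $Y>0$, and let $\|y\|$ be the maximum norm. We have $\det(Y+tH)=\det Y\prod_a(1+tb_a)$ with $|b_a|\le\|Y^{-1}\|$. The exponent in (2.1) is linear in $Y$, with slope at most $r\|y\|$ in the direction $H$. Hence
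$$|\partial_H^m\mathcal G_y(Y)|\le\big(rn\|Y^{-1}\|+r\|y\|\big)^m\mathcal G_y(Y)\le(rn)^m\big(1+\|Y^{-1}\|\big)^ne^{\|y\|}\mathcal G_y(Y).$$
Since $\det(Y+1)\ge(1+\|Y^{-1}\|)\det Y$, formula (2.1) also gives
$$\mathcal G_y(Y+1)\ge(1+\|Y^{-1}\|)^ne^{-r\|y\|}\mathcal G_y(Y).$$
Therefore $|\partial_H^m\mathcal G_y(Y)|\le(rn)^me^{(r+1)\|y\|}\mathcal G_y(Y+1)$. This is trivially true when $Y$ is not positive definite. Convolve with the positive measure $\mathcal G_{\mathbf x_{J^c}}$ and integrate against $|h|\,dP_*$. ∎

**Lemma 2.3.**

1. *Let $h$ be a continuous compactly supported function of finitely many $x_i$, including those with $i\in J$. Then $p_h^N\to p_h$ locally uniformly, together with all derivatives of order less than $n_j-1$.*
2. *For every bounded measurable $h$, the function $p_h$ is real analytic, and*
$$|\partial_H^mp_h(W)|\le C^{m+1}m^m\|h\|_\infty\,e^{-\operatorname{tr}(W-1)^3/3}. \tag{2.5}$$

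*Proof.* Proposition 1.1 and Lemma 5.1 give $p_h^N\to p_h$ locally uniformly. Lemma 2.2 and polarization bound the derivatives of order less than $n_j$. So part 1 follows from the Arzelà–Ascoli theorem, and the bound of Lemma 2.2 passes to the limit for $m<n_j-1$.

We claim that, uniformly in $W$,
$$\mathbb E_W\exp\big((r+1)\max_J|x_i|\big)\le C^j. \tag{2.6}$$
The matrix $X^*X$ is a nonnegative perturbation of rank at most $r$ of its white version. By interlacing, the $x_i$ with $i\in J$ lie between the first and the $(r+j)$-th white eigenvalue. It therefore suffices to bound exponential moments of $-\Lambda_0$ and $\Lambda_{r+j-1}$.

The first has a Tracy–Widom law, so all its exponential moments are finite. For the second, use the min–max principle [20] with translates of one bump function to the disjoint intervals $(l-1,l)$, $l\le r+j$. It bounds $\Lambda_{r+j-1}$ by the maximum of $r+j$ normal variables with means $l+O(1)$ and a fixed variance. This proves (2.6).

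Given $m$, choose $j=O(m+1)$ with $n_j>m+2$. For $h$ as in part 1, we obtain (2.5) for all orders up to $m+1$. These bounds are preserved under bounded pointwise limits of $h$, with the top one read as a Lipschitz bound. So they hold for all bounded measurable $h$. Since $m$ is arbitrary, $p_h$ is smooth, and (2.5) implies that it is analytic. ∎

The same compactness argument shows that $h\mapsto\partial^\alpha p_h(W)$ is continuous under bounded pointwise convergence. It is thus a finite signed measure, which gives (1.4) its meaning.

### 2.3 Proof of Theorem 1.2

Analyticity is Lemma 2.3. By the convolution property and (2.2),
$$\mathcal G_{\mathbf x_{I^c}}(\ell-Y)=\prod_{i\in I}\mathcal R_{x_i}\,\mathcal G_{\mathbf x}(\ell-Y),$$
where the operators act on $Y$. Choose $j$ with $n_j>2r|I|+1$. Let $g(x_I,u_I)$ and $\chi(x_J)$ be continuous and compactly supported, with $0\le\chi\le1$.

Insert the last identity into Lemma 2.1 and expand the operators $\mathcal R_{x_i}$. Then $e^{-U_N(W)}\mathbb E_W^N[g(x_I,\tilde u_I)\chi(x_J)]$ becomes a finite sum of integrals of derivatives $\partial^\alpha p_h^N$, with $|\alpha|\le2r|I|$ and $h$ as in part 1 of Lemma 2.3. The integrals run over a compact set of $u_I$. In the real case they also run over the variables $v$ of the operators $\mathcal I_{x_i}$.

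The integrands converge by Lemma 2.3. They are dominated by Lemma 2.2 and the lower bound in Lemma 5.1. Now let $\chi\uparrow1$, using the tightness of $x_J$ on one side and (2.5) on the other. We find that the law of $(x_I,\tilde u_I)$ converges vaguely to the measure (1.4), which is therefore nonnegative.

Integrating (1.4) over $u_I$ amounts to applying $\prod_i\mathcal I_{x_i}$. By (2.2) and (2.5), the result is $\mathbb P_W(dx_I)$. So no mass is lost, and the convergence is weak. Finally, $(1-W/\ell)^{1/2}\to1$, so $\tilde u_I$ may be replaced by $u_I$. ∎

## 3 Rank $r$ quaternionic spiked model

In this section $\mathbb F=\mathbb H=\mathbb C\oplus\mathbb C\mathbf j$. Every $W\in\mathcal H_r$ has the form $A+\Xi\mathbf j$, with $A$ complex Hermitian and $\Xi$ complex antisymmetric. Conjugation by the scalar $i$ changes the sign of $\Xi$. For $A=\operatorname{diag}(w)$,
$$\tfrac13\operatorname{tr}W^3=\tfrac13\sum_aw_a^3+\sum_{a<b}(w_a+w_b)|\Xi_{ab}|^2 . \tag{3.1}$$
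For $w\in(0,\infty)^r$, let $\overline{\mathbb P}_w$ be the average of $\mathbb P_{\operatorname{diag}(w)+\Xi\mathbf j}$ over independent complex normal $\Xi_{ab}$, $a<b$, with mean $0$ and variance $1/(w_a+w_b)$.

### 3.1 Undoing the average

**Lemma 3.1.** *For bounded measurable $h$, we have $\mathbb E_{\operatorname{diag}(w)}h=\mathcal D\,\overline{\mathbb E}_wh$, as distributions on the set where the $w_a$ are positive and distinct.*

*Proof.* Let $\mathcal J_1(w,z)$ and $\mathcal J_2(w,z)$ be the averages of $\exp\operatorname{tr}(\operatorname{diag}(w)V\operatorname{diag}(z)V^*)$ over $V\in U(r)$ and $V\in Sp(r)$ respectively. They are the Bessel functions of Dunkl theory with multiplicities $1$ and $2$ [12]. They satisfy the shift relation [15, 19]
$$\Delta(T)\mathcal J_1(w,z)=c\,\Delta(w)\Delta(z)^2\mathcal J_2(w,z). \tag{3.2}$$

Let $G$ be smooth, compactly supported and $Sp(r)$-invariant, and put $\mathcal AG(A)=\int G(A+\Xi\mathbf j)\,d\Xi$. The Fourier transform of $\mathcal AG$ is the restriction of $\widehat G$ to complex Hermitian matrices. Fourier inversion and the Weyl integration formula give, at $\operatorname{diag}(w)$,
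$$\mathcal AG=c_1\int\widehat G(z)\mathcal J_1(w,iz)\Delta(z)^2dz,\qquad G=c_2\int\widehat G(z)\mathcal J_2(w,iz)\Delta(z)^4dz .$$
Hence $\Delta(T)\mathcal AG=c\,\Delta(w)G$, with $c$ independent of $G$.

Apply this to $p_h$ multiplied by invariant cutoffs. By (3.1), their transforms converge locally uniformly on $(0,\infty)^r$ to
$$\mathcal Ap_h=e^{-\sum w_a^3/3}\prod_{a<b}\frac{\pi}{w_a+w_b}\;\overline{\mathbb E}_wh .$$
Since $D_a=-e^{\sum w_b^3/3}\,T_a\,e^{-\sum w_b^3/3}$, we obtain $\mathcal D\,\overline{\mathbb E}_wh=c'\,\mathbb E_{\operatorname{diag}(w)}h$.

To find $c'$, take $h=1$. Each $T_a$ lowers the degree of homogeneity, so the top homogeneous part of $\mathcal D1$ is
$$\frac{\prod_{a<b}(w_b^2-w_a^2)}{\Delta(w)\prod_{a<b}(w_a+w_b)}=1 .$$
Thus $c'=1$. ∎

### 3.2 Comparison with a solvable model

For $\alpha>-1$ and $\rho\in(0,\infty)^{2N}$, let $\nu_{\alpha,\rho}$ be the probability measure on $\lambda_1>\dots>\lambda_N>0$ with density proportional to $f_\rho(\lambda)\prod_j\lambda_j^\alpha$, where
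$$f_\rho(\lambda)=\Delta(\lambda)^4\int_{U(2N)}e^{-\operatorname{tr}\operatorname{diag}(\rho)V\operatorname{diag}(\lambda,\lambda)V^*}dV .$$
The averaged Wishart model will have $\alpha$ odd, whereas the exactly solvable case is $\alpha=0$. We connect the two by monotonicity.

**Lemma 3.2.** *Let $\varepsilon=(4N)^{-1/3}$ and $\rho=(\varepsilon w_1,\dots,\varepsilon w_r,1,\dots,1)$, with all $w_a>0$. Under $\nu_{0,\rho}$, the sequence $\varepsilon(\lambda_i-4N)$ converges to $\overline{\mathbb P}_w$ in finite-dimensional distributions.*

*Proof.* *Step 1: the cases $\alpha=\pm1$.* As $\alpha\downarrow-1$, the measure $(\alpha+1)\lambda_N^\alpha\,d\lambda_N$ concentrates at $0$. So $\nu_{\alpha,\rho}$ converges weakly to a law $\nu_{-1,\rho}$ with $\lambda_N=0$. Its density is proportional to $\Delta(\lambda_1,\dots,\lambda_{N-1})^4\prod_{j<N}\lambda_j^3$ times the same group integral.

Write $u\in\mathbb H^{r\times N}$ as $u'+u''\mathbf j$. The complex part of $uu^*$ is $u'u'^*+u''u''^*$. Therefore
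$$\int\mathcal G^{\mathbb H}_{2\lambda}(A+\Xi\mathbf j)\,d\Xi=c\,\mathcal G^{\mathbb C}_{(2\lambda,2\lambda)}(A), \tag{3.3}$$
and this holds for every $A$ by continuity.

Take $M=N$ or $M=N-1$, and $\Theta=\frac12(1-\varepsilon W)$ with $W=\operatorname{diag}(w)+\Xi\mathbf j$. If $\Theta>0$, then its conjugate by $i$ is also positive. Adding the two gives $\Theta<1-\varepsilon\operatorname{diag}(w)<1$, so (2.4) applies.

The white eigenvalue density is proportional to $\Delta(\lambda)^4\prod\lambda_je^{-2\lambda_j}$ for $M=N$. For $M=N-1$, the nonzero eigenvalues have the same density with $\lambda_j^3$ in place of $\lambda_j$. Integrate (2.4) over $\Xi$, and use (3.3) and (2.1). We find that the mixture of the laws $P_\Theta$ with weight $\omega(\Theta)\mathbf 1_{\Theta>0}\,d\Xi$ is $\nu_{1,\rho}$ for $M=N$, and $\nu_{-1,\rho}$ for $M=N-1$.

In both cases $\mu=4N+O(1)$, $\theta=\frac12+O(1/N)$ and $s\varepsilon\to1$. So for fixed $\Xi$, Proposition 1.1 gives the limit $\mathbb P_W$. By Lemma 5.2, the normalized weight converges in total variation to the normal law of $\Xi$. Hence $\nu_{1,\rho}$ and $\nu_{-1,\rho}$ both converge to $\overline{\mathbb P}_w$.

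*Step 2: monotonicity.* For $y_1>\dots>y_n$, the function
$$|\Delta(y)|\int_{U(n)}e^{-\operatorname{tr}\operatorname{diag}(\rho)V\operatorname{diag}(y)V^*}dV$$
is a constant times the integral of the exponential of a linear form over the Gelfand–Tsetlin patterns with top row $y$ [6]. Interlacing patterns form a lattice under coordinatewise maximum and minimum. Marginals of log-supermodular functions are log-supermodular [16], so this function is log-supermodular in $y$.

Put $y=(\lambda_1+\delta,\lambda_1,\dots,\lambda_N+\delta,\lambda_N)$, divide by $\delta^N$ and let $\delta\to0$. This gives
$$f_\rho(\lambda\vee\lambda')f_\rho(\lambda\wedge\lambda')\ge f_\rho(\lambda)f_\rho(\lambda').$$
By the FKG inequality [16], reweighting $\nu_{\alpha,\rho}$ by the increasing function $\prod\lambda_j^{\alpha'-\alpha}$, $\alpha'>\alpha$, increases it stochastically. So $\nu_{0,\rho}$ lies stochastically between $\nu_{-1,\rho}$ and $\nu_{1,\rho}$, and it has the same limit. ∎

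### 3.3 The Pfaffian and determinantal formulas

Assume for now that the $\rho_i$ are distinct. Put
$$\mathsf A_{ij}=\frac{\rho_i-\rho_j}{\rho_i+\rho_j},\qquad d_i=\prod_{j\ne i}\frac{\rho_j+\rho_i}{\rho_j-\rho_i},\qquad d_S=\prod_{i\in S}d_i,\qquad \mathsf B_{ij}=\int_0^\infty\eta(y)(\rho_i-\rho_j)e^{-(\rho_i+\rho_j)y}dy .$$
By the confluent Harish-Chandra–Itzykson–Zuber formula, $f_\rho$ is a multiple of the $2N\times2N$ determinant $\det[\rho_ie^{-\rho_i\lambda_j},\,e^{-\rho_i\lambda_j}]$. De Bruijn's formula [11] then gives
$$\int\prod_j(1-\eta(\lambda_j))\,d\nu_{0,\rho}=\frac{\operatorname{Pf}(\mathsf A-\mathsf B)}{\operatorname{Pf}\mathsf A}=\sum_{|S|\text{ even}}d_S\operatorname{Pf}\mathsf A_S\operatorname{Pf}\mathsf B_S . \tag{3.4}$$
For the second equality, expand the Pfaffian of a sum. Then use Schur's identity $\operatorname{Pf}\mathsf A_S=\prod_{i<j\in S}\mathsf A_{ij}$ and the relation
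$$(-1)^{\binom{|S|}2}\prod_{i\in S,\,j\notin S}\frac{\rho_j+\rho_i}{\rho_j-\rho_i}=d_S\prod_{i<j\in S}\mathsf A_{ij}^2 , \tag{3.5}$$
which follows from the definition of $d_i$.

For $|S|=2m$, de Bruijn's formula also gives
$$\operatorname{Pf}\mathsf B_S=\frac1{m!}\int\det\big[\rho_ie^{-\rho_iy_l},\,e^{-\rho_iy_l}\big]_{i\in S,\,l\le m}\prod_l\eta(y_l)\,dy_l .$$
We sum over $S$ by the minor summation formula $\sum_S\operatorname{Pf}(G_S)\det(C_S)=\operatorname{Pf}(C^TGC)$, with $G_{ij}=d_id_j\mathsf A_{ij}$. Thus (3.4) equals the series in (1.3), without $\mathcal D$, and with $Q$ replaced by
$$Q_\rho(y,y')=\sum_{i,j}d_id_j\mathsf A_{ij}e^{-\rho_iy-\rho_jy'} . \tag{3.6}$$

For $\eta=\zeta^2\mathbf 1_{(y,\infty)}$, formula (3.4) equals $\frac12(t_\zeta+t_{-\zeta})$, where
$$t_\zeta(y;\rho)=\sum_S\zeta^{|S|}e^{-y\sum_S\rho_i}\,d_S\prod_{i<j\in S}\mathsf A_{ij}^2$$
and the sum is over all subsets $S$. This is a multi-soliton tau function, and it has two classical forms.

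By Cauchy's determinant, $t_\zeta=\det(1+\zeta B)$ on $L^2(0,\infty)$, where $B$ has kernel $b(y+t+t')$ and
$$b(y)=\sum_i2\rho_id_ie^{-\rho_iy}=\frac1{2\pi i}\int e^{-zy}\prod_i\frac{\rho_i+z}{\rho_i-z}\,dz . \tag{3.7}$$
The contour runs from $\infty e^{-i\pi/3}$ to $\infty e^{i\pi/3}$, between $0$ and the $\rho_i$. In the same way, (3.6) is a double contour integral.

By (3.5), $t_\zeta$ is also a Wronskian:
$$\operatorname{Wr}\big(e^{\rho_iy/2}+\zeta e^{-\rho_iy/2}\big)_i=\Delta(\rho/2)\,e^{y\sum\rho_i/2}\,t_\zeta(y;\rho).$$
Split $\rho=(\rho',\rho_1,\dots,\rho_r)$. Jacobi's identity for Wronskians gives
$$\Delta(\rho_1,\dots,\rho_r)\,t_\zeta(y;\rho)\,t_\zeta(y;\rho')^{r-1}=\det\big[(\rho_a+2\partial_y)^{b-1}t_\zeta(y;\rho',\rho_a)\big]_{a,b=1}^r . \tag{3.8}$$
Crum's theorem [10] shows that $\phi=t_\zeta(y;\rho',\rho_a)/t_\zeta(y;\rho')$ satisfies
$$\phi''+\rho_a\phi'=-2\big(\log t_\zeta(y;\rho')\big)''\phi . \tag{3.9}$$
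In their contour integral form, all these identities extend by continuity to coinciding $\rho_i$.

### 3.4 Proof of Theorem 1.1

First let the $w_a$ be positive and distinct. Take $\rho$ as in Lemma 3.2, so that $\rho'=(1,\dots,1)$, and put $y=4N+x/\varepsilon$. For $S\subset\{1,\dots,r\}$, let $R_S(z)=e^{z^3/3}\prod_{a\in S}\frac{w_a+z}{w_a-z}$.

After the substitution $z\to\varepsilon z$, the operator defined by (3.7) is an integral of rank one operators with kernels $e^{-z(t+t')}$. These have trace norm $1/(2\operatorname{Re}z)$. So Lemma 5.3 gives convergence in trace norm, and
$$t_\zeta(y;\rho',\varepsilon w_S)\longrightarrow\det(1+\zeta B_{x,S}),\qquad B_{x,S}(t,t')=\frac1{2\pi i}\int_{\Gamma_0}R_S(z)e^{-z(x+t+t')}dz .$$
Here $\Gamma_0$ is the contour of Lemma 5.3. The convergence is locally uniform for complex $x$, so derivatives converge too, and (3.8) and (3.9) pass to the limit.

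For $S=\emptyset$ the limit is $\tau_\zeta(x)$. For $S=\{a\}$, move the contour to $\operatorname{Re}z\ge L$. The residue at $w_a$ is a rank one operator with trace $e^{w_a^3/3-w_ax}$, and the remainder has trace norm $O(e^{-Lx})$ as $x\to\infty$. Hence $\det(1+\zeta B_{x,\{a\}})/\tau_\zeta(x)$ satisfies both conditions in (1.1), and it equals $\varphi_\zeta(x,w_a)$. By (3.8), the limit for $S=\{1,\dots,r\}$ is $\tau_\zeta(x;w)$.

Since $x_i\to-\infty$ under $\overline{\mathbb P}_w$, Lemma 3.2 now gives
$$\overline{\mathbb E}_w\prod_i(1-\zeta^2\mathbf 1_{x_i>x})=\tfrac12\big(\tau_\zeta(x;w)+\tau_{-\zeta}(x;w)\big)$$
for all but countably many $x$. By right continuity it holds for all $x$.

Similarly, Lemma 5.3 shows that the rescaled $Q_\rho$ converges to $Q$ locally uniformly, with its derivatives. Here we use that, for positive $w_a$, the contour $\Gamma_0$ can be deformed into $\Gamma$. By Hadamard's bound the Pfaffian series converge. So $\overline{\mathbb E}_w\prod_i(1-\eta(x_i))$ is the series in (1.3), without $\mathcal D$.

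Lemma 3.1 now proves (1.2) and (1.3) for positive distinct $w_a$. The left sides are real analytic on $\mathbb R^r$ by Lemma 2.3, so they extend holomorphically to a connected complex neighborhood of $\mathbb R^r$. The right sides are holomorphic on $\mathbb C^r$ outside the hyperplanes $w_a=\pm w_b$ and $w_a=0$. Removing these hyperplanes leaves the neighborhood connected. This proves parts 1 and 2.

The right side of (1.2) is an analytic function of $(x,\zeta,w)$, entire in $w$, divided by a product of linear forms in $w$. It is bounded for real $w$, so the division is exact. Being symmetric in $w$, it is analytic in $(x,\zeta,W)$. Thus $\mathbb P_W(x_k\in dx)=\partial_xF^{(k)}(x;W)\,dx$ with a jointly smooth density, and part 3 is Theorem 1.2 for $I=\{k\}$. ∎

## 4 The phase transition in ranks 1 and 2

The Lax pair functions $f,g$ of Baik and Rains [3] (see also [7]) satisfy $f(x,0)=g(x,0)=E$ and
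$$\partial_xf=qg,\qquad \partial_xg=qf-wg,$$
$$\partial_wf=q^2f-(wq+q')g,\qquad \partial_wg=(q'-wq)f+(w^2-x-q^2)g .$$
The $x$-equations show that $f\pm g$ solves the differential equation in (1.1) for $\zeta=\pm1$. They also show that $f$ and $e^{wx}g$ converge superexponentially fast as $x\to\infty$. By the $w$-equations and the values at $w=0$, the limits are $1$ and $e^{w^3/3}$. Hence $\varphi_{\pm1}=f\pm g$.

For $r=1$, formula (1.2) at $\zeta=1$ is therefore $\frac12[\tau_1(f+g)+\tau_{-1}(f-g)]$, the formula of [7]. At $w=0$ it equals $\tau_1E=F_{\rm GOE}$, which is Wang's theorem.

*Proof of Corollary 1.4.* For $r=1$ we have $du=\pi^\kappa y^{\kappa-1}dy/\Gamma(\kappa)$, where $y=|u|^2$. So (1.4) gives the density $-\gamma'(y)$ in the complex case and $y\gamma''(y)$ in the quaternionic case. Integrate over $y>t$.

In the real case the density is $(\pi y)^{-1/2}\phi(y)$, where by (2.2)
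$$\gamma(t')=\int_{t'}^\infty\big(\pi(y-t')\big)^{-1/2}\phi(y)\,dy .$$
The claim follows from Fubini's theorem and
$$\int_t^y\frac{dt'}{t'\sqrt{(t'-t)(y-t')}}=\frac{\pi}{\sqrt{ty}} .\qquad∎$$

*Proof of Corollary 1.3.* Put $U(w)=w^3/3-xw$ and $\psi_\pm=e^{-U/2}(f\pm g)$. The Lax pair becomes
$$\partial_x\psi_\pm=\pm q\psi_\pm+\tfrac w2\psi_\mp,\qquad \partial_w\psi_\pm=\mp wq\psi_\pm+\big(P_\pm-\tfrac{w^2}2\big)\psi_\mp .$$
By the first equation, formula (1.2) for $r=2$ and $\zeta=1$ reads
$$F^{(1)}(x;W)=\frac12e^{(U(w_1)+U(w_2))/2}\sum_\pm\tau_{\pm1}(x)\Big(\frac{w_1+w_2}2-\frac{\partial_2-\partial_1}{w_2-w_1}\Big)H_\pm,$$
$$H_\pm=\frac{w_2\psi_\pm(w_1)\psi_\mp(w_2)-w_1\psi_\mp(w_1)\psi_\pm(w_2)}{w_2^2-w_1^2}.$$
By the second equation, $\psi_+=c_0+c_2w^2+\cdots$ is even and $\psi_-=c_1w+c_3w^3+\cdots$ is odd, with
$$c_0=2E,\quad c_1=2EP_-,\quad c_2=E(P_+P_--q),\quad c_3=\tfrac13E(P_+P_-^2+qP_--1).$$
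Up to terms of degree four,
$$H_+=c_0c_1+c_0c_3(w_1^2+w_2^2),\qquad H_-=(c_1c_2-c_0c_3)w_1w_2 .$$
Therefore $F_{\rm GSE2}=-\tau_1c_0c_3+\frac12\tau_{-1}(c_1c_2-c_0c_3)$. It remains to substitute the $c_i$ and $\tau_1E=\tau_{-1}=F_{\rm GOE}$. ∎

## 5 Asymptotic analysis

**Lemma 5.1.** *We have $\upsilon_N(w)\to w^3/3$ locally uniformly. For every $L$ there is $C_L$ such that $\upsilon_N(w)\ge Lw-C_L$ on $[-L,\ell)$ for all large $M,N$.*

*Proof.* The definitions give $\ell\ge(\kappa N)^{1/3}$, $\ell'\ge(\kappa M)^{1/3}$ and
$$\frac{\kappa N}\ell+\frac{\kappa M}{\ell'}=\frac\mu s,\qquad \frac N{\ell^2}=\frac M{\ell'^2},\qquad \frac{\kappa N}{\ell^3}+\frac{\kappa M}{\ell'^3}=1 .$$
Since $n_N-\kappa N$ is constant, Taylor expansion gives $\upsilon_N\to w^3/3$ locally uniformly, with all derivatives. Moreover $\upsilon_N'''>0$ and $\upsilon_N''(1)\to2$. So $\upsilon_N$ is eventually convex on $[1,\ell)$, and its tangent line at $L+1$ gives the lower bound. ∎

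**Lemma 5.2.** *In Step 1 of Lemma 3.2, the probability measure proportional to $\omega(\Theta)\mathbf 1_{\Theta>0}\,d\Xi$ converges in total variation to the one proportional to $\exp\big(-\sum_{a<b}(w_a+w_b)|\Xi_{ab}|^2\big)d\Xi$.*

*Proof.* Let $n=n_N=2N-2r+1$. Since $\operatorname{tr}W$ does not depend on $\Xi$, the weight is proportional to
$$\exp\big(-2n\operatorname{tr}(\operatorname{artanh}\varepsilon W-\varepsilon W)\big)\det(1+\varepsilon W)^{n-2M}.$$
Here $2n\varepsilon^3\to1$ and $n-2M$ is constant, so the pointwise limit is $e^{-\operatorname{tr}W^3/3}$. In view of (3.1), it remains to find a dominating function.

We have $W\ge\Xi\mathbf j$, and the spectrum of $\Xi\mathbf j$ is symmetric about $0$. So every odd power of $W$ has nonnegative trace. For large $N$, the exponential factor is therefore at most $e^{-\operatorname{tr}W^3/6}$.

The determinant factor is bounded when $\|\varepsilon W\|\le\frac12$. In general, $1-\varepsilon W>0$ and its conjugate by $i$ give $2\varepsilon\min_aw_a<1+\varepsilon W<2$. So for $\|\varepsilon W\|>\frac12$ the factor is at most $C\varepsilon^{-C}\le C'\|W\|^C$. By (3.1), the product of the two bounds is integrable in $\Xi$. ∎

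**Lemma 5.3.** *Let $0<\delta<\min w_a$. Let $\Gamma_0$ consist of the rays $\arg z=\pm\pi/3$, $|z|\ge\delta$, joined by the arc $|z|=\delta$ in the right half plane. Put*
$$R_S^N(z)=e^{-4N\varepsilon z}\Big(\frac{1+\varepsilon z}{1-\varepsilon z}\Big)^{2N-r}\prod_{a\in S}\frac{w_a+z}{w_a-z}.$$
*Then $R_S^N\to R_S$ pointwise on $\Gamma_0$. For every $L$, we have $|R_S^N(z)|\le C_Le^{-L|z|}$ on $\Gamma_0$ for all large $N$.*

*Proof.* Since $4N=\varepsilon^{-3}$,
$$R_S^N(z)=\exp\big(\varepsilon^{-3}(\operatorname{artanh}\varepsilon z-\varepsilon z)\big)\Big(\frac{1-\varepsilon z}{1+\varepsilon z}\Big)^r\prod_{a\in S}\frac{w_a+z}{w_a-z}.$$
This gives the pointwise limit. The last two factors are bounded on $\Gamma_0$. For $z=te^{\pm i\pi/3}$,
$$\frac d{dt}\operatorname{Re}(\operatorname{artanh}z-z)=-\frac{t^2(1+t^2/2)}{1+t^2+t^4}\le-\frac{t^2}{2(1+t^2)} .$$
Hence $|R_S^N(z)|\le C\exp\big(-c\min(|z|^3,\varepsilon^{-2}|z|)\big)$ on $\Gamma_0$, which implies the bound. ∎

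## References

1. J. Baik, Painlevé formulas of the limiting distributions for nonnull complex sample covariance matrices, *Duke Math. J.* 133 (2006).
2. J. Baik, G. Ben Arous, S. Péché, Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices, *Ann. Probab.* 33 (2005).
3. J. Baik, E. Rains, Algebraic aspects of increasing subsequences; The asymptotics of monotone subsequences of involutions, *Duke Math. J.* 109 (2001).
4. Z. Bao, D. Wang, Eigenvector distribution in the critical regime of BBP transition, arXiv:2009.13143.
5. Z. Bao, D. Wang, Y. Zhu, Eigenvector distribution of random matrices under critical finite-rank deformations, arXiv:2605.30779.
6. Yu. Baryshnikov, GUEs and queues, *Probab. Theory Related Fields* 119 (2001).
7. A. Bloemendal, B. Virág, Limits of spiked random matrices I, *Probab. Theory Related Fields* 156 (2013).
8. A. Bloemendal, B. Virág, Limits of spiked random matrices II, *Ann. Probab.* 44 (2016).
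9. A. Bykhovskaya, V. Gorin, S. Sodin, How weak are weak factors? Uniform inference for signal strength in signal plus noise models, preprint (2025).
10. M. Crum, Associated Sturm–Liouville systems, *Quart. J. Math.* 6 (1955).
11. N. G. de Bruijn, On some multiple integrals involving determinants, *J. Indian Math. Soc.* 19 (1955).
12. M. de Jeu, Paley–Wiener theorems for the Dunkl transform, *Trans. Amer. Math. Soc.* 358 (2006).
13. P. Ferrari, H. Spohn, A determinantal formula for the GOE Tracy–Widom distribution, *J. Phys. A* 38 (2005).
14. P. Forrester, Hard and soft edge spacing distributions for random matrix ensembles with orthogonal and symplectic symmetry, *Nonlinearity* 19 (2006).
15. G. Heckman, A remark on the Dunkl differential-difference operators, in *Harmonic Analysis on Reductive Groups*, Birkhäuser (1991).
16. S. Karlin, Y. Rinott, Classes of orderings of measures and related correlation inequalities I, *J. Multivariate Anal.* 10 (1980).
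17. K. Liechty, G. B. Nguyen, D. Remenik, Airy process with wanderers, KPZ fluctuations, and a deformation of the Tracy–Widom GOE distribution, arXiv:2009.07781.
18. M. Y. Mo, Rank 1 real Wishart spiked model, *Comm. Pure Appl. Math.* 65 (2012).
19. E. Opdam, Dunkl operators, Bessel functions and the discriminant of a finite Coxeter group, *Compositio Math.* 85 (1993).
20. J. Ramírez, B. Rider, B. Virág, Beta ensembles, stochastic Airy spectrum, and a diffusion, *J. Amer. Math. Soc.* 24 (2011).
21. D. Wang, *Spiked Models in Wishart Ensemble*, Ph.D. thesis, Brandeis University (2008), arXiv:0804.0889.
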